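\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Bronshtein's theorem from Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bronshtein's theorem says that the continuous roots of a monic hyperbolic
polynomial with $C^{p-1,1}$ coefficients and at most $p$-fold roots are locally
Lipschitz. We deduce it from the intermediate value theorem and Rolle's theorem,
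without induction on the degree, by counting the zeros of the polynomial on a
steep line. We recover all the bounds of Parusi\'nski and Rainer, the basic one
with an explicit constant that is linear in the degree. The same count gives the
theorem of Colombini, Orr\`u, and Pernazza on $C^1$ roots.
\end{abstract}

\maketitle

\section{Introduction}

A monic real polynomial is \emph{hyperbolic} if it has only real roots. When its
coefficients vary smoothly with a parameter, the roots move at bounded speed,
even where they collide. This is Bronshtein's theorem \cite{Br}, a basic tool for
the weakly hyperbolic Cauchy problem. It holds for coefficients of class
$C^{p-1,1}$, where $p$ bounds the multiplicities. For the polynomial $z^2-f(t)$
it amounts to Glaeser's inequality \cite{Gl}.

Several proofs are known. The original one rests on delicate inequalities between
the coefficients. Wakabayashi \cite{Wa} gave a complex analytic proof which also
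covers H\"older classes, and Tarama \cite{Ta} reached the same generality along
Bronshtein's lines. Parusi\'nski and Rainer \cite{PR} split the polynomial and
carry a system of derivative estimates over to the factors. This gives explicit
bounds for the Lipschitz constants, and it is the proof presented in the survey
\cite{PRs}. It also yields the theorem of Colombini, Orr\`u, and Pernazza
\cite{COP} that $C^p$ coefficients admit $C^1$ roots. M\'etivier \cite{Me} later
gave another proof with uniform bounds, again by induction on the degree.

The proof in this paper is a count of zeros. Let $P(t,z)$ be hyperbolic of degree
$n$ in $z$. After a small perturbation its zero set consists of $n$ disjoint
graphs over the $t$-axis. A steep line crosses all of them. If it contains a
chord of one of the graphs, then $P$ has $n+1$ zeros on it. But the $n$th
derivative of $P$ along a steep line is close to $\p_z^nP=n!$, so Rolle's theorem
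allows only $n$ zeros. Hence there are no steep chords.

This is carried out in Subsections \ref{ssec:chords}--\ref{ssec:pn}, which depend
only on the short Lemmas \ref{lem:simple} and \ref{lem:select}. They use no
induction on the degree, no splitting, and no inequality of Glaeser type. In
Subsection \ref{ssec:fine} we take a divided difference at the same $n+1$ zeros
and obtain the finer bounds of \cite{PR}, including those for $p<n$. Section
\ref{sec:C1}, which is not needed for Bronshtein's theorem, treats $C^1$ roots.

The ingredients are classical, although to our knowledge they have not been
combined in this way. Approximation by polynomials with simple roots goes back to
Nuij \cite{Nu} and is used in \cite{Wa}; our variant is the easy half of the
Hermite--Biehler theorem. Counting intersections with lines is familiar from the
nested ovals of hyperbolic algebraic curves \cite{HV}, and our argument may be
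seen as a smooth analogue of G{\aa}rding's theorem that the directions of
hyperbolicity form an open set \cite{Ga}. Rolle's theorem on lines is a standard
tool for zero sets of smooth functions, see e.g.\ \cite{Ra}. The form of the
finer bounds, and the localization at the scale $|a_2|^{1/2}$ that leads to them,
are taken from \cite{PR}.

\begin{convention*}
The symbol $C(n)$ stands for positive constants that depend on $n$ alone and need
not be the same at each occurrence.
\end{convention*}

\section{Bronshtein's theorem}

Throughout, $I\subseteq\R$ is an open interval and
\[
  P(t,z)=z^n+\sum_{j=1}^n a_j(t)z^{n-j}=\prod_{j=1}^n\big(z-\la_j(t)\big),
  \qquad t\in I,
\]
is hyperbolic, with \emph{ordered roots} $\la_1\le\dots\le\la_n$. We use freely
the classical fact that these depend continuously on the coefficients. A
\emph{continuous root} is a continuous function $\la$ with $P(t,\la(t))=0$. A
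\emph{system of roots} is an $n$-tuple of functions which lists, for each $t$,
the roots with their multiplicities.

A \emph{chord} of a function $f$ over an interval $J$ is a segment joining two
distinct points of the graph of $f|_J$. Thus $\Lip_J(f)$ is the supremum of the
absolute values of the slopes of these chords. We say that $f$ is $C^{p-1,1}$ if
it is $C^{p-1}$ and $f^{(p-1)}$ is locally Lipschitz, and we put
\[
  \|f\|_{C^{p-1,1}(J)}=\max_{0\le k<p}\|f^{(k)}\|_{L^\infty(J)}+\Lip_J(f^{(p-1)}).
\]
By $I_0\Subset I_1\Subset I$ we always mean open intervals, and
$\de=\dist(I_0,\R\setminus I_1)$.

\begin{theorem}[Bronshtein's theorem]\label{main}
Let $1\le p\le n$. Suppose that the $a_j$ are $C^{p-1,1}$ and that all roots of
$P$ have multiplicity at most $p$. Let $\la$ be a continuous root and let
$I_0\Subset I_1\Subset I$.
\begin{enumerate}
\item The root $\la$ is locally Lipschitz.
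\item If $p=n$, then
\begin{equation}\label{eq:basic}
  \Lip_{I_0}(\la)\le \max\{2n,\,4/\de\}\,
  \max_j\|a_j\|_{C^{n-1,1}(\overline I_1)}^{1/j}.
\end{equation}
\item If $2\le p\le n$ and $a_1=0$, then
\begin{equation}\label{eq:fine}
  \Lip_{I_0}(\la)\le C(n)\,\alpha^{\frac{n-p}{p}}A .
\end{equation}
Here $\alpha=1$ if $p=n$, and otherwise
\[
  \alpha=\sup_{I_1}\frac{\la_n-\la_1}{\min_{1\le j\le n-p}(\la_{j+p}-\la_j)}.
\]
With $M_j=\Lip_{I_1}(a_j^{(p-1)})$, $S=\sup_{I_1}|a_2|$, and
$m_2=\inf_{I_0}|a_2|$, the number $A$ is the largest of
\begin{gather*}
  \de^{-1}S^{\frac12},\qquad \Lip_{I_1}(a_2')^{\frac12},\\
  \big(M_jS^{\frac{p-j}2}\big)^{\frac1p}\ \ (j\le p),\qquad
  \big(M_jm_2^{\frac{p-j}2}\big)^{\frac1p}\ \ (j>p).
\end{gather*}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.1]{PR}; part (3) consists of the bounds in
\cite[Subsections 4.6 and 4.7]{PR} to which that theorem refers. The coarser
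variants listed there follow from $x^\theta\le1+x$ for $x\ge0$ and
$0<\theta\le1$. As usual, $a_1=0$ can be arranged by adding $a_1/n$ to all
roots.

The version for several parameters follows by restriction to lines.

\begin{corollary}
Let $P(x,z)$ be monic and hyperbolic of degree $n$, with $C^{p-1,1}$ coefficients
on an open set $U\subseteq\R^d$ and at most $p$-fold roots. Then each continuous
root $\la$ is locally Lipschitz. If $p=n$ and $U_0\Subset U_1\Subset U$ are open,
then $\Lip_{U_0}(\la)\le C\max_j\|a_j\|^{1/j}_{C^{n-1,1}(\overline U_1)}$, where
$C$ depends only on $d$, $n$, $U_0$, $U_1$.
\end{corollary}

\begin{proof}
Let $3r=\dist(U_0,\R^d\setminus U_1)$ and $x,y\in U_0$. If $|x-y|\ge r$, use
$|\la|\le2\max_j|a_j|^{1/j}$. Otherwise parameterize the line through $x$ and $y$
by arc length from $x$, and take $I_0=(-r,r)$, $I_1=(-2r,2r)$. For $p=n$ apply
\eqref{eq:basic}. For $p<n$ apply Proposition \ref{prop:fine} below, whose data
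can be chosen independently of $x,y$ because $\overline U_1$ is compact.
\end{proof}

With slightly smoother coefficients one gets the result of \cite{COP}, which we
state in the form of \cite[Theorem 2.4]{PR}. One-sided derivatives are written
$\la'_-$ and $\la'_+$.

\begin{theorem}\label{mainC1}
Suppose that the $a_j$ are $C^p$ and that all roots of $P$ have multiplicity at
most $p$.
\begin{enumerate}
\item For each continuous root $\la$, both $\la'_-$ and $\la'_+$ exist everywhere.
\item Both tend to $\la'_+(t_0)$ as $t\downarrow t_0$, and to $\la'_-(t_0)$ as
$t\uparrow t_0$.
\item Some system of roots is differentiable on $I$.
\item A root that is differentiable on $I$ is of class $C^1$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Separating the roots}

\begin{lemma}\label{lem:simple}
For $\ve>0$ and $t\in I$, the monic real polynomial
\[
  P_\ve(t,z)=\tfrac12\big(P(t,z+i\ve)+P(t,z-i\ve)\big)
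\]
has $n$ distinct real roots. If the $a_j$ are $C^{p-1,1}$, then on compact
subintervals of $I$, as $\ve\to0$, the coefficients of $P_\ve$ converge to the
$a_j$ in $C^{p-1,1}$ and its ordered roots converge to the $\la_j$ uniformly.
\end{lemma}

\begin{proof}
For real $z$ we have $P_\ve(t,z)=|P(t,z+i\ve)|\cos\theta(z)$, where
$\theta(z)=\sum_j\arg(z-\la_j(t)+i\ve)$ with arguments in $(0,\pi)$. As $z$ runs
through $\R$, $\theta$ decreases from $n\pi$ to $0$, so $\cos\theta$ vanishes $n$
times. The convergence follows from the finite expansion
$P_\ve=P-\frac{\ve^2}{2}\p_z^2P+\cdots$ and the continuity of the roots.
\end{proof}

\subsection{Continuous selections}

\begin{lemma}\label{lem:select}
Let $f_1,\dots,f_m$ be $L$-Lipschitz on an interval $J$. If $f$ is continuous on
$J$ and $f(t)\in\{f_1(t),\dots,f_m(t)\}$ for all $t$, then $f$ is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Fix $t$. For $s$ near $t$, the equality $f(s)=f_j(s)$ is possible only if
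$f(t)=f_j(t)$, so $|f(s)-f(t)|\le L|s-t|$. Hence, for $u<v$ in $J$, the largest
$t\in[u,v]$ with $|f(t)-f(u)|\le L(t-u)$ must be $v$.
\end{proof}

\subsection{Divided differences}

These are needed only for Theorem \ref{main}(3). For $z_0<\dots<z_k$, let
$f[z_0,\dots,z_k]$ be the coefficient of $z^k$ in the polynomial $q$ of degree at
most $k$ that agrees with $f$ at these points. We recall the recursion and the
Leibniz rule (see \cite{dB}):
\begin{align}
  f[z_0,\dots,z_k]&=\frac{f[z_1,\dots,z_k]-f[z_0,\dots,z_{k-1}]}{z_k-z_0},
  \label{eq:rec}\\
  (fg)[z_0,\dots,z_n]&=\sum_{k=0}^n f[z_0,\dots,z_k]\,g[z_k,\dots,z_n].
  \label{eq:leibniz}
\end{align}
If $k\ge1$ and $f$ is $C^{k-1,1}$, then by Rolle's theorem the affine function
$q^{(k-1)}$ agrees with $f^{(k-1)}$ at two points of $[z_0,z_k]$. Therefore
\begin{equation}\label{eq:mean}
  k!\,\big|f[z_0,\dots,z_k]\big|\le\Lip_{[z_0,z_k]}(f^{(k-1)}).
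\end{equation}

\section{Proof of Theorem \ref{main}}

In this section $P$ is as in Theorem \ref{main}. By Lemma \ref{lem:select}, it is
enough to prove each Lipschitz estimate for the ordered roots.

\subsection{Steep chords}\label{ssec:chords}

\begin{lemma}\label{lem:chord}
Let $K$ be a compact interval of length $|K|$, and let
$\mu_1<\dots<\mu_m\colon I_1\to K$ be continuous roots of $P$. Suppose that some
$\mu_i$ has a chord over $I_0$ of slope $w$, where $|w|>|K|/\de$. Write the line
containing this chord as $t=\tau(z)$, so that $\tau'=1/w$. Then
$\tau(K)\subseteq I_1$, and
\[
  g(z)=P(\tau(z),z)
\]
has $m+1$ distinct zeros in $K$: two fixed points of $\mu_i\circ\tau$, and one
fixed point of $\mu_j\circ\tau$ for each $j\ne i$.
\end{lemma}

\begin{proof}
On $K$ the function $\tau$ takes a value in $I_0$ and varies by less than $\de$,
so $\tau(K)\subseteq I_1$. Each $\mu_j\circ\tau$ maps $K$ continuously into
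itself, and has a fixed point by the intermediate value theorem. The endpoints of
the chord give two fixed points of $\mu_i\circ\tau$. All these points are zeros
of $g$. Those belonging to different indices are distinct, since
$\mu_1<\dots<\mu_m$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $1\le m\le p$, and suppose that $m$ of the ordered roots map $\overline I_1$
into the interior of a compact interval $K$. If $L\ge|K|/\de$ and
\begin{equation}\label{eq:key}
  \sum_{k=1}^m\binom mk L^{-k}\,\|\p_t^k\p_z^{m-k}P\|_{L^\infty(I_1\times K)}
  <\inf_{I_1\times K}|\p_z^mP|,
\end{equation}
then these $m$ roots are $L$-Lipschitz on $I_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:simple}, the hypotheses hold for $P_\ve$ when $\ve$ is small,
and the conclusion passes to the limit. So we may assume that the roots are
simple.

Suppose that one of the $m$ roots has a chord over $I_0$ of slope $w$ with
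$|w|>L$. The function $g$ of Lemma \ref{lem:chord} has $m+1$ zeros in $K$, so
$g^{(m-1)}$ has two, by Rolle's theorem. On the other hand, $g^{(m-1)}$ is
Lipschitz, and for almost every $z\in K$
\[
  g^{(m)}(z)=\sum_{k=0}^m\binom mk w^{-k}\,(\p_t^k\p_z^{m-k}P)(\tau(z),z).
\]
By \eqref{eq:key} this sum has the sign of $\p_z^mP$, which is constant on
$I_1\times K$. So $g^{(m-1)}$ is strictly monotone, a contradiction.
\end{proof}

\subsection{Proof of (1)}

Let $z_0$ be a root of $P(t_0,\cdot)$ of multiplicity $m$. Then $m\le p$ and
$\p_z^mP(t_0,z_0)\ne0$. Choose first $K$ around $z_0$ and then $I_1$ around $t_0$
so small that the right side of \eqref{eq:key} is positive and the $m$ ordered
roots through $(t_0,z_0)$ map $\overline I_1$ into the interior of $K$. For any
$I_0\Subset I_1$ containing $t_0$, Proposition \ref{prop:key} applies as soon as
$L$ is large. \qed

\subsection{Proof of (2)}\label{ssec:pn}

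Let $N=\max_j\|a_j\|^{1/j}_{C^{n-1,1}(\overline I_1)}$; the case $N=0$ is
trivial. Dividing the roots by $N$ divides $a_j$ by $N^j$, so we may assume that
$N=1$. Over $\overline I_1$ the roots then lie in $(-2,2)$, because
$\sum_{j=1}^n|z|^{-j}<1$ for $|z|\ge2$. Take $m=n$, $K=[-2,2]$, and
$L=\max\{2n,4/\de\}$. The right side of \eqref{eq:key} is $n!$. For
$1\le k\le n$ we have, almost everywhere on $I_1\times K$,
\[
  |\p_t^k\p_z^{n-k}P|
  =\Big|\sum_{j=1}^k\frac{(n-j)!}{(k-j)!}\,a_j^{(k)}(t)\,z^{k-j}\Big|
  \le k\,(n-1)!\,2^{k-1}.
\]
Since $k\binom nk\le n^k$ and $L\ge2n$, each of the $n$ terms on the left of
\eqref{eq:key} is at most $(n-1)!/2$. So Proposition \ref{prop:key} gives
\eqref{eq:basic}. \qed

\subsection{Finer bounds}\label{ssec:fine}

We first prove a scale invariant estimate, valid for all $1\le p\le n$ and
without the assumption $a_1=0$. As before, $M_j=\Lip_{I_1}(a_j^{(p-1)})$.

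\begin{proposition}\label{prop:fine}
Let $R>0$ and $0<\ga\le1$. Suppose that on $I_1$ all roots lie in $[-R,R]$ and
that $\la_{j+p}-\la_j\ge\ga R$ for $1\le j\le n-p$. Then each continuous root
$\la$ satisfies
\[
  \Lip_{I_0}(\la)\le C(n)\,\ga^{-\frac{n-p}p}B,\qquad
  B=\max\Big\{R/\de,\ \max_j\big(M_jR^{p-j}\big)^{\frac1p}\Big\}.
\]
\end{proposition}

\begin{proof}
\emph{Normalization.} Fix $t_0\in I_0$ and put $h=R/B\le\de$. On $[-1,1]$ the
functions $f_j(s)=R^{-j}a_j(t_0+hs)$ satisfy $|f_j|\le\binom nj$ and
$\Lip(f_j^{(p-1)})\le1$. So $f_j$ differs from its Taylor polynomial of order
$p-1$ at $0$ by at most $2$ in the $C^{p-1,1}$ norm. That polynomial is thus
bounded by $C(n)$ on $[-1,1]$. As all norms on the polynomials of degree less
than $p$ are equivalent, $\|f_j\|_{C^{p-1,1}([-1,1])}\le C(n)$.

The polynomial with the periodic coefficients $f_j(\sin s)$ has the ordered roots
$R^{-1}\la_j(t_0+h\sin s)$. If these are $L$-Lipschitz, then the $\la_j$ are
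$2LB$-Lipschitz near $t_0$. We pass to this polynomial and approximate it by
Lemma \ref{lem:simple}. Thus we may assume that $P$ is periodic on $\R$, that its
roots are simple and lie in $K=[-2,2]$, and that
\[
  \|a_j\|_{C^{p-1,1}(\R)}\le C(n),\qquad \la_{j+p}-\la_j\ge\ga/2 .
\]
We must show that $L:=\max_j\Lip_\R(\la_j)\le C(n)\ga^{-(n-p)/p}$.

\emph{The zeros on a steep line.} By Theorem \ref{main}(1) and periodicity, $L$
is finite, and we may assume $L>2$. Choose a chord of some $\la_j$ with slope
$w$, where $|w|>L/2>1$. Lemma \ref{lem:chord}, applied with large intervals,
gives zeros $z_0<\dots<z_n$ of $g(z)=P(\tau(z),z)$ in $K$. Any $p+2$ of them
belong to at least $p+1$ different roots. So they include points
$x=\la_i(\tau(x))$ and $y=\la_j(\tau(y))$ with $j\ge i+p$. Since
$\la_j\circ\tau$ is $2$-Lipschitz,
\[
  \ga/2\le\la_j(\tau(x))-\la_i(\tau(x))
  =\la_j(\tau(x))-\la_j(\tau(y))+y-x\le3|x-y|.
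\]
Hence $z_{r+k}-z_r\ge\ga/6$ whenever $k>p$.

\emph{The divided difference.} Put $b_j=a_j\circ\tau$. By \eqref{eq:mean} for
$k\le p$, and then by repeated use of \eqref{eq:rec} for $k>p$,
\[
  \big|b_j[z_r,\dots,z_{r+k}]\big|\le
  \begin{cases}
    C(n)\,|w|^{-k}, & 1\le k\le p,\\
    C(n)\,|w|^{-p}\ga^{p-k}, & p<k\le n.
  \end{cases}
\]
Write $e_l(z)=z^l$, so that $g=e_n+\sum_jb_je_{n-j}$. Divided differences of
$e_l$ of order greater than $l$ vanish, and so \eqref{eq:leibniz} gives
\[
  0=g[z_0,\dots,z_n]
  =1+\sum_{j=1}^n\sum_{k=j}^n b_j[z_0,\dots,z_k]\;e_{n-j}[z_k,\dots,z_n].
\]
The last factors are bounded by $C(n)$, because the nodes lie in $[-2,2]$.
Therefore $1\le C(n)\big(|w|^{-1}+|w|^{-p}\ga^{p-n}\big)$, and hence
$L<2|w|\le C(n)\ga^{-(n-p)/p}$.
\end{proof}

\subsection{Proof of (3)}

Since $a_1=0$, we have $\rho:=(\sum_j\la_j^2)^{1/2}=(-2a_2)^{1/2}$. If $S=0$,
all roots vanish on $I_1$, so let $S>0$. For $p=n$, Proposition \ref{prop:fine}
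with $R=(2S)^{1/2}$ and $\ga=1$ gives \eqref{eq:fine}.

Let $2\le p<n$. The roots never all coincide, so $\rho>0$. Also, $\rho$ is a root
of the hyperbolic polynomial $z^2+2a_2$. By the case $n=p=2$ just proved, $\rho$
is $C_0A$-Lipschitz on the $\de/2$-neighborhood of $I_0$, for an absolute
constant $C_0\ge2$. Fix $t_0\in I_0$, and put $\rho_0=\rho(t_0)$ and
$h=\rho_0/(2C_0A)$. Then $h<\de/2$, because $\rho_0\le\sqrt2\,\de A$. So
$\rho_0/2\le\rho\le2\rho_0$ on $J=(t_0-h,t_0+h)$. As $\la_1\le0\le\la_n$, we have
on $J$
\[
  \la_{j+p}-\la_j\ge\frac{\la_n-\la_1}{\alpha}\ge\frac{\rho}{\sqrt n\,\alpha}
  \ge\frac{\rho_0}{2\sqrt n\,\alpha}.
\]
Apply Proposition \ref{prop:fine} to $(t_0-h/2,t_0+h/2)\Subset J$, with
$R=2\rho_0$ and $\ga=(4\sqrt n\,\alpha)^{-1}$. Here $R/(h/2)=8C_0A$ and
$8m_2\le R^2\le8S$, so $B\le C(n)A$. This gives the bound \eqref{eq:fine} near
each $t_0\in I_0$, and hence on $I_0$. Theorem \ref{main} is proved. \qed

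\section{Proof of Theorem \ref{mainC1}}\label{sec:C1}

\subsection{Chords near a point}

For $C^p$ coefficients, counting zeros excludes all slopes but finitely many. The
rescaling in the first half of the next proof is standard; compare \cite{AKLM}
and \cite[Section 5]{PR}.

\begin{lemma}\label{lem:strict}
For each $t_0\in I$ there are a continuous system of roots $(\mu_j)$ and real
numbers $w_j$ such that the Lipschitz constant of $\mu_j(t)-w_jt$ on
$(t_0-\eta,t_0+\eta)$ tends to $0$ with $\eta$. On each side of $t_0$ the system
$(\mu_j)$ is a fixed permutation of $(\la_j)$.
\end{lemma}

\begin{proof}
We treat each root of $P(t_0,\cdot)$ separately. After a translation, $t_0=0$ and
the root is $0$, of multiplicity $m\le p$. Let $\mu_1,\dots,\mu_m$ be the ordered
roots through the origin, numbered increasingly for $t\ge0$ and decreasingly for
$t\le0$. They are locally Lipschitz by Theorem \ref{main}, and
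$P=u\prod_{j=1}^m(z-\mu_j)$ with $u$ continuous and $u(0,0)\ne0$. For each real
$w$ we thus have $P(t,wt)=O(|t|^m)$, and Taylor's formula gives, as $t\to0$,
\[
  \prod_{j=1}^m\Big(w-\frac{\mu_j(t)}t\Big)=\frac{P(t,wt)}{t^m\,u(t,wt)}
  \longrightarrow H(w):=\frac{(\p_t+w\p_z)^mP(0,0)}{m!\,u(0,0)}.
\]
So the monic polynomial $H$ has real roots $w_1\le\dots\le w_m$, and
$\mu_j(t)/t\to w_j$.

Fix $w$ with $H(w)\ne0$. We claim that, for small $\eta$, no chord of
$\mu_1,\dots,\mu_m$ over $(-\eta,\eta)$ has slope $w$. Choose $r>0$ so small
that, for $c=0$, the function $g(t)=P(t,c+wt)$ satisfies $g^{(m)}\ne0$ on
$[-r,r]$, and each factor $c+wt-\mu_j(t)$ has strictly opposite signs at
$t=\pm r$. Both properties persist for small $|c|$. A chord of slope $w$ close to
the origin lies on a line $z=c+wt$ with $|c|$ small. For this $c$, each of the
$m$ factors has a zero in $(-r,r)$, and one has two. The factors are Lipschitz,
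so where $k$ of them vanish, $g$ vanishes to order at least $k$. Thus $g$ has
$m+1$ zeros counted with multiplicity. This contradicts Rolle's theorem and
proves the claim.

The slopes of the chords of $\mu_j$ over $(-\eta,\eta)$ form an interval whose
closure contains $w_j$. Given a small $\ve>0$, this interval omits $w_j\pm\ve$
for small $\eta$, by the claim. It then lies in $(w_j-\ve,w_j+\ve)$.
\end{proof}

\subsection{Proof of (1), (2), and (4)}

Let $\la$ be a continuous root. Near $t_0$ it selects among those $\mu_j$ with
$\mu_j(t_0)=\la(t_0)$. The quotient $(\la(t)-\la(t_0))/(t-t_0)$ is continuous for
$t>t_0$, and its distance from the finite set $\{w_j\}$ tends to $0$ as
$t\downarrow t_0$. So it has a limit $w$. On $[t_0,t_0+\eta)$ with $\eta$ small,
$\la$ then selects among those $\mu_j$ with $w_j=w$. By Lemmas \ref{lem:select}
and \ref{lem:strict}, the Lipschitz constant of $\la(t)-wt$ on this interval
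tends to $0$ with $\eta$. The same argument works to the left of $t_0$. This
proves (1) and (2), and (2) implies (4). \qed

\subsection{Proof of (3)}

Let $T(t)$ be the unordered $n$-tuple of the points
$(\la_j(t),(\la_j)'_+(t))\in\R^2$. For $t_0$ and $(\mu_j)$ as in Lemma
\ref{lem:strict}, $T(t)$ also consists of the points
$q_k(t)=(\mu_k(t),(\mu_k)'_+(t))$, and each $q_k$ is continuous at $t_0$. So $T$
is continuous. By \cite[Chapter II, Theorem 5.2]{Ka}, an unordered $n$-tuple of
points of the plane that depends continuously on $t$ in an interval can be listed
by $n$ continuous functions. Let $(\nu_j,v_j)$, $1\le j\le n$, be such functions
for $T$. For $t$ near $t_0$, the equality $(\nu_j,v_j)(t)=q_k(t)$ is possible
only if $(\nu_j,v_j)(t_0)=q_k(t_0)=(\mu_k(t_0),w_k)$. Hence
$\nu_j'(t_0)=v_j(t_0)$, and $(\nu_j)$ is a differentiable system of roots. \qed

\begin{thebibliography}{99}

\bibitem{AKLM}
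D.~Alekseevsky, A.~Kriegl, M.~Losik, and P.~W. Michor, \emph{Choosing roots of
polynomials smoothly}, Israel J. Math. \textbf{105} (1998), 203--233.

\bibitem{dB}
C.~de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005),
46--69.

\bibitem{Br}
M.~D. Bronshtein, \emph{Smoothness of roots of polynomials depending on
parameters}, Sibirsk. Mat. Zh. \textbf{20} (1979), no.~3, 493--501; English
transl., Siberian Math. J. \textbf{20} (1980), 347--352.

\bibitem{COP}
F.~Colombini, N.~Orr\`u, and L.~Pernazza, \emph{On the regularity of the roots of
hyperbolic polynomials}, Israel J. Math. \textbf{191} (2012), 923--944.

\bibitem{Ga}
L.~G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech.
\textbf{8} (1959), 957--965.

\bibitem{Gl}
G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst.
Fourier (Grenoble) \textbf{13} (1963), no.~2, 203--210.

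\bibitem{HV}
J.~W. Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of
sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem{Ka}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer,
Berlin, 1976.

\bibitem{Me}
G.~M\'etivier, \emph{Remarks on Bron\v{s}tein's root theorem}, preprint, 2017,
\url{https://www.math.u-bordeaux.fr/~gmetivie/BronsteinRoot.pdf}.

\bibitem{Nu}
W.~Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. \textbf{23}
(1968), 69--72.

\bibitem{PR}
A.~Parusi\'nski and A.~Rainer, \emph{A new proof of Bronshtein's theorem},
J. Hyperbolic Differ. Equ. \textbf{12} (2015), 671--688; arXiv:1309.2150.

\bibitem{PRs}
A.~Parusi\'nski and A.~Rainer, \emph{Perturbation theory of polynomials and
linear operators}, arXiv:2308.01299.

\bibitem{Ra}
A.~Rainer, \emph{Quantitative tame properties of differentiable functions with
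controlled derivatives}, arXiv:2208.04006.

\bibitem{Ta}
S.~Tarama, \emph{Note on the Bronshtein theorem concerning hyperbolic
polynomials}, Sci. Math. Jpn. \textbf{63} (2006), no.~2, 247--285.

\bibitem{Wa}
S.~Wakabayashi, \emph{Remarks on hyperbolic polynomials}, Tsukuba J. Math.
\textbf{10} (1986), no.~1, 17--28.

\end{thebibliography}

\end{document}
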